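\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Locus}{Locus}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Fano manifolds without unsplit dominating families]{On the Picard number of Fano manifolds without unsplit dominating families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds; Picard number; pseudo-index; rational curves.}
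\subjclass[2020]{14J45, 14E30, 14N35.}

\begin{abstract}
Let $X$ be a Fano $n$-fold with Picard number $\rho_X\ge2$ and pseudo-index $i_X\ge2$ on which no dominating family of rational curves is unsplit. We prove that $(\rho_X+1)(i_X-1)\le n-2$ and that equality forces $\rho_X\le3$, and we describe the equality case with $\rho_X=3$. For $n=6$ this gives the optimal bound $\rho_X\le3$, with no hypothesis on contractions, and the complete list of the manifolds attaining it.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. The generalized Mukai conjecture of \cite{BCDD} asserts that a Fano $n$-fold $X$ with Picard number $\rho_X$ and pseudo-index $i_X$ satisfies $\rho_X(i_X-1)\le n$. In dimension six, the works \cite{NO} and \cite{No} left open only the manifolds without unsplit dominating families of rational curves. For these, T.~Suzuki obtained the following bounds.

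\begin{thm}[{\cite{Su}}]\label{Suzuki}
Suppose that a Fano $6$-fold $X$ with $i_X\ge2$ has no unsplit dominating family. Then $\rho_X\le2$ if some extremal ray of $X$ is of fiber type, and $\rho_X\le4$ if no extremal ray is small.
\end{thm}

The closest related results are these:
\begin{itemize}
\item In 2006, E.~Chierici and G.~Occhetta (\cite{CO}) studied the Fano $5$-folds of pseudo-index two, including those without such a family.
\item In September 2026, OpenAI (\cite{OA}) proved the generalized Mukai conjecture in every dimension by means of quantum cohomology.
\item In November 2026, D.~Li (\cite{Li}) classified the Fano $n$-folds with $\rho_X(i_X-1)\ge n-1$. All of them have an unsplit dominating family. Hence $\rho_X(i_X-1)\le n-2$ when there is no such family, and the bound $\rho_X\le4$ in Theorem \ref{Suzuki} holds unconditionally.
\end{itemize}

We strengthen the last inequality in every dimension and find the optimal form of Theorem \ref{Suzuki}. Projective bundles parametrize lines. For $\iota\ge2$, let $X_\iota$ be the blow-up of $\PP(\OO^{\iota}\oplus\OO(-1)^{\iota})\to\PP^{2\iota-1}$ along
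$$\PP^{\iota-1}\times Q\ \subset\ \PP^{\iota-1}\times\PP^{2\iota-1}=\PP(\OO(-1)^{\iota}),$$
where $Q$ is a smooth quadric hypersurface.

\begin{thm}\label{main}
Let $X$ be a Fano $n$-fold with $\rho_X\ge2$ and $\iota:=i_X\ge2$ which has no unsplit dominating family of rational curves.
\begin{enumerate}
\item We have $(\rho_X+1)(\iota-1)\le n-2$.
\item If $\rho_X\ge4$, then this inequality is strict.
\item If $\rho_X=3$ and equality holds, then $X$ is either $X_\iota$ or the blow-up of $\PP^{2\iota-1}\times\PP^{2\iota-1}$ along a smooth subvariety of codimension $\iota+1$ whose two projections are non-surjective and have linear fibers. Both types occur for every $\iota$.
\end{enumerate}
\end{thm}

\begin{thm}\label{six}
Let $X$ be a Fano $6$-fold with $i_X\ge2$ which has no unsplit dominating family of rational curves. Then $\rho_X\le3$. The manifolds of this kind with $\rho_X=3$ are exactly $X_2$ and the blow-ups of $\PP^3\times\PP^3$ along
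\begin{enumerate}
\item the product of a line and a plane,
\item a smooth divisor of bidegree $(1,1)$ in the product of two planes,
\item $(\PP^1)^3$, embedded by $(a,b,c)\mapsto(a\otimes c,b\otimes c)$.
\end{enumerate}
\end{thm}

The last two manifolds have no small contraction, so $3$ is also the optimal bound under the second hypothesis of Theorem \ref{Suzuki}. Example \ref{ex4} shows that the first bound of that theorem is attained.

By Theorem \ref{main}, $(\rho_X+1)i_X\le n+2$ whenever $2\le\rho_X\le4$, and $2\rho_X\le n$ whenever $n\le8$. Example \ref{ex3} has $(\rho_X+1)i_X=n+2$ for arbitrary $\rho_X\ge3$ and $i_X\ge2$. Thus the least possible dimension is $4i_X-2$ for $\rho_X=3$ and $5i_X-2$ for $\rho_X=4$. We do not know whether $(\rho_X+1)i_X\le n+2$ holds for $\rho_X\ge5$.

From \cite{OA} we take the idea of using quantum multiplication by divisors, and one result, Theorem \ref{pos} below. In Section 3 we deduce from it a bound for the dimension of subvarieties, which gives Theorem \ref{main}(1). The main work is the study of equality in Section 4. Section 5 contains the examples.

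\section{Families of rational curves}

In this section $X$ is a Fano $n$-fold. Subvarieties are closed and irreducible. For a subvariety $Y$, let $N(Y)\subset N_1(X)$ be the span of the curves in $Y$. Linear spans are written $\spn{\ }$, and $D^\perp\subset N_1(X)$ is the kernel of a divisor $D$. The \emph{degree} of a class $\beta$ is $d(\beta)=-K_X\cdot\beta$.

\begin{dfn}
A \emph{family} is an irreducible component $\VV$ of $\mathrm{RatCurves}^n(X)$. We write $\Locus(\VV)$ for the union of its members and $\Locus(\VV;Y)$ for the union of those meeting $Y$. The family is \emph{unsplit} if it is proper, and \emph{dominating} if its locus is dense. Families of degree less than $2i_X$ are unsplit.
\end{dfn}

\begin{lem}[{\cite[IV.2.6]{Ko}, \cite[Section 5]{ACO}, \cite[Lemma 3.2]{Oc}}]\label{locus}
Let $\VV$ be an unsplit family of class $\gamma$, and $Y$ a subvariety meeting $\Locus(\VV)$ with $\gamma\notin N(Y)$.
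\begin{enumerate}
\item A point outside $Y$ lies on only finitely many members meeting $Y$. Every component $Y'$ of $\Locus(\VV;Y)$ satisfies
$$\dim Y'\ge\dim Y+d(\gamma)-1,\qquad N(Y')\subset N(Y)+\spn\gamma.$$
A divisor which vanishes on $\gamma$ and is nef on $Y$ is nef on $Y'$.
\item If $Y\subset\Locus(\VV)$, then some component containing $Y$ has dimension at least $\dim Y+d(\gamma)-1+\codim\Locus(\VV)$.
\end{enumerate}
\end{lem}

\begin{dfn}
Let $M_\beta$ be the space of two-pointed stable maps of genus zero and class $\beta$, with evaluation maps $s,t\colon M_\beta\to X$. For $\alpha\ne0,\beta$, let $\Delta_\alpha\subset M_\beta$ consist of the maps with a node separating the two marks such that the side of the first mark has class $\alpha$. On a space of chains $M_{\beta_1}\times_X\dots\times_XM_{\beta_m}$, the maps $s,t$ are the evaluations at the two ends, and the $\Delta_\alpha$ are pulled back from all the factors.
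\end{dfn}

Formula \eqref{LP} below is due to Y.-P.~Lee and R.~Pandharipande (\cite{LP}).

\begin{lem}\label{break}
The $\Delta_\alpha$ define $\mathbb Q$-Cartier classes, which are effective with support $M\cap\Delta_\alpha$ on any subvariety $M\not\subset\Delta_\alpha$ of the space of chains. If a divisor $L$ vanishes on $\beta_1,\dots,\beta_m$, then
\begin{equation}\label{LP}
t^*L\equiv s^*L+\sum_\alpha(L\cdot\alpha)\Delta_\alpha .
\end{equation}
Suppose that $t$ is generically finite on $M$, and that a rational subspace $W$ contains $N(s(M))$ and all $\beta_i$, but not $N(t(M))$. Then $\dim t(M\cap\Delta_\alpha)\ge\dim M-1$ for some $\alpha\notin W$.
\end{lem}

\begin{proof}
Embed $X$ in a product of projective spaces with the same $N_1$. For this product the moduli stack is smooth and the $\Delta_\alpha$ are divisors, which gives the first assertion. It suffices to test \eqref{LP} there, for $m=1$, on a one-parameter family with smooth general member. Resolve the associated ruled surface, and let $\sigma_1,\sigma_2$ be the marked sections. For each node of a fiber separating them, subtract from $\sigma_2-\sigma_1$ the total transform of the part of that fiber on the side of $\sigma_1$, with the multiplicity of the boundary divisor. The result is orthogonal to all components of fibers, so it is numerically a multiple of a fiber. This proves \eqref{LP}.

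If the last assertion fails, put $Y'=t(M)$, and let $L$ vanish on $W$. By \eqref{LP}, $t^*L$ is equivalent on $M$ to a divisor whose image has codimension at least two in $Y'$. Thus $L\cdot A^{\dim Y'-1}\cdot Y'=0$ for $A$ ample, and $L^2\cdot A^{\dim Y'-2}\cdot Y'=0$ if $\dim Y'\ge2$. The Hodge index theorem gives $L|_{Y'}\equiv0$. Hence $N(Y')\subset W$, a contradiction.
\end{proof}

We shall also use the following characterizations.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item {\rm(\cite{CMSB})} Let a normal polarized variety have the property that two general points are joined by a rational curve of least degree among those through a general point. Then it is a projective space and these curves are lines. A uniruled projective $k$-dimensional manifold whose dominating families all have degree at least $k+1$ is $\PP^k$.
\item {\rm(\cite[Theorem 5.1]{AO})} If all non-trivial fibers of a divisorial Mori contraction of a projective manifold have dimension equal to the length $l$ of its ray, then it is the blow-up of a manifold along a submanifold of codimension $l+1$.
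\item {\rm(\cite[Theorem 1.3]{HN})} An equidimensional elementary Mori contraction of a projective manifold, of relative dimension $k$ and length $k+1$, is a $\PP^k$-bundle in the analytic topology, over a smooth base.
\end{enumerate}
\end{thm}

\section{Fano manifolds}

From now on $X$ is a Fano $n$-fold with $\iota=i_X\ge2$, and $\rho=\rho_X$.

\begin{thm}[{\cite[Section 3]{OA}}]\label{pos}
The classes $\beta$ of non-constant free maps $\PP^1\to X$ span $N_1(X)$ and are closed under positive multiples. For each of them, the descendant invariant $a_\beta=\langle\tau_{d(\beta)-2}(\pt)\rangle_\beta$ is positive.
\end{thm}

\begin{lem}\label{nonvan}
Let $Y$ be a subvariety with $N(Y)\ne N_1(X)$. Then there is a class $\beta\notin N(Y)$ such that, on $M_\beta$,
$$\dim t(s^{-1}(Y))\ge\dim Y+d(\beta)-1.$$
\end{lem}

\begin{proof}
Let $\mathcal H$ be the even cohomology of $X$, and $\Gamma$ the finitely generated monoid of integral points of $NE(X)$. For a divisor $D$ and $u\in\mathcal H$, put $\theta_Dq^\beta=(D\cdot\beta)q^\beta$ and
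\begin{align*}
D\star u&=D\cup u+\sum_{\beta\ne0}(D\cdot\beta)\,q^\beta\,t_*\bigl(s^*u\cap[M_\beta]^{\rm vir}\bigr),\\
T_zu&=u+\sum_{\beta\ne0}q^\beta\,t_*\Bigl(\frac{s^*u}{z-\psi_2}\cap[M_\beta]^{\rm vir}\Bigr).
\end{align*}
The first sum is finite, since the virtual dimension is $n+d(\beta)-1$. We extend these operators linearly over $\mathbb C[[\Gamma]]$. The standard properties of the fundamental solution (\cite[Section 6]{Gi}, \cite[Proposition 2.4]{Ir}) are
$$(\theta_D+D\cup)\,T_1=T_1\,(\theta_D+D\star),\qquad\int_XT_1u\cup T_{-1}u'=\int_Xu\cup u'.$$

Take a divisor $D\not\equiv0$ vanishing on $N(Y)$. It is numerically trivial on a resolution of $Y$, so $D\cup[Y]=0$. The class $t_*(s^*[Y]\cap[M_\beta]^{\rm vir})$ has dimension $\dim Y+d(\beta)-1$ and is supported on $t(s^{-1}(Y))$. So it suffices to prove $D\star[Y]\ne0$.

Suppose that $D\star[Y]=0$, and put $u=T_1[Y]$. Then $(\theta_D+D\cup)u=0$. As $D\cup$ is nilpotent, $u$ belongs to $\mathcal H\otimes R$, where $R=\mathbb C[[\Gamma\cap D^\perp]]$ is a noetherian local ring. Let $A$ be an ample divisor and $\nabla=\theta_A+A\cup$. Given $m$, choose a polynomial $p(x)$ congruent to $1$ modulo $x^{n+1}$ and divisible by $(x-j)^{n+1}$ for $1\le j\le m$. Then
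$$\nabla^{\dim Y}p(\nabla)u=(A^{\dim Y}\cdot Y)\,\pt+(\text{terms with }A\cdot\beta>m).$$
Submodules of $\mathcal H\otimes R$ are closed by Krull's theorem. Hence $\pt$ is a finite sum $\sum c_j\nabla^ju$ with $c_j\in R$, and
$$T_1^{-1}\pt=\sum c_j(\theta_A+A\star)^j[Y].$$
Therefore $D\cdot\beta$ is bounded on the exponents $\beta$ occurring in $T_1^{-1}\pt$. But the string equation gives
$$\int_XT_1^{-1}\pt=\int_X\pt\cup T_{-1}1=1+\sum_{\beta\ne0}(-1)^{d(\beta)}a_\beta q^\beta .$$
This contradicts Theorem \ref{pos}, applied to the multiples of a free class outside $D^\perp$.
\end{proof}

\begin{dfn}
For a subvariety $Y$, put $\varepsilon(Y)=\dim Y-(\iota-1)\dim N(Y)$. We say that $X$ satisfies $(*)$ if every dominating family has degree at least $2\iota$. This is the case if $X$ has no unsplit dominating family.
\end{dfn}

For divisors, the next proposition follows from a theorem of C.~Casagrande (\cite{Ca}), which is a basic tool in \cite{Su}.

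\begin{prop}\label{sub}
Every subvariety $Y$ satisfies $\varepsilon(Y)\le\varepsilon(X)$. If $(*)$ holds and $N(Y)\ne N_1(X)$, then $\varepsilon(Y)\le\varepsilon(X)-1$. In case of equality, $Y$ meets a rational curve of degree less than $2\iota$ whose class is not in $N(Y)$.
\end{prop}

\begin{proof}
We may assume $N(Y)\ne N_1(X)$. Consider sequences $\beta_1,\dots,\beta_m$, independent modulo $N(Y)$, whose space of chains satisfies
$$\dim t(s^{-1}(Y))\ge\dim Y+\sum(d(\beta_i)-1).$$
Choose one with $m$ maximal. By Lemma \ref{nonvan}, $m\ge1$. Let $Y'$ be a component of $t(s^{-1}(Y))$ of largest dimension, and $M\subset s^{-1}(Y)$ a subvariety mapping generically finitely onto it.

We claim that $N(Y')$ is contained in $W=N(Y)+\spn{\beta_1,\dots,\beta_m}$. Otherwise take $\alpha\notin W$ as in Lemma \ref{break}, and replace the corresponding $\beta_i$ by the two classes $\alpha$, $\beta_i-\alpha$. The new sequence is independent modulo $N(Y)$. The right side of the inequality drops by one and the left side by at most one, contrary to the maximality of $m$. Thus
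$$\dim Y'>\dim Y,\qquad\varepsilon(Y')\ge\varepsilon(Y)+\sum(d(\beta_i)-\iota).$$
Descending induction on $\dim Y$ gives $\varepsilon(Y)\le\varepsilon(X)$.

Assume $(*)$. If some $Y$ with $N(Y)\ne N_1(X)$ has $\varepsilon(Y)=\varepsilon(X)$, take one of largest dimension. Then $N(Y')=N_1(X)$, $Y'=X$ and $d(\beta_m)=\iota$. So curves of degree $\iota$ cover $X$, contrary to $(*)$. Finally, $\varepsilon(Y)=\varepsilon(X)-1$ implies $d(\beta_1)\le\iota+1<2\iota$.
\end{proof}

\begin{dfn}
Let $\VV$ be a dominating family of least degree, $v$ its class, and $x$ a general point. A component $Y$ of $\Locus(\VV;x)$ is called a \emph{cone} of class $v$. It satisfies $\dim Y\ge d(v)-1$ and $N(Y)=\spn v$ (\cite[IV.2.6, II.4.21]{Ko}).
\end{dfn}

\begin{cor}[{Theorem \ref{main}(1)}]
If $(*)$ holds and $\rho\ge2$, then $(\rho+1)(\iota-1)\le n-2$.
\end{cor}

\begin{proof}
A cone has $\varepsilon\ge\iota$. Hence $n-\rho(\iota-1)=\varepsilon(X)\ge\iota+1$.
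\end{proof}

\section{Main results}

\begin{ass}\label{Ass}
In this section $X$ satisfies $(*)$, $\rho\ge3$, and $n=(\rho+1)(\iota-1)+2$. We put $k=2\iota-1$.
\end{ass}

By Proposition \ref{sub}, if $N(Y)$ lies in a subspace $W$ of codimension $r\ge1$, then
\begin{equation}\label{bound}
\codim Y\ge r(\iota-1)+1,\quad\text{that is,}\quad\dim Y\le\iota+(\iota-1)\dim W .
\end{equation}
Equality forces $N(Y)=W$. In that case we call $Y$ \emph{tight of corank $r$}. Cones are tight of dimension $k$, so the least degree of a dominating family is $2\iota$. The class of such a family is called a \emph{conic class}. It is non-negative on effective divisors. A \emph{line} is a rational curve of degree $\iota$. We often use that a prime divisor which does not vanish on $N(Y)$ meets $Y$.

\begin{lem}\label{step}
Let $Y$ be tight of corank $r$. Let $\VV$ be a family of degree less than $2\iota$ and class $\gamma\notin N(Y)$ whose locus meets $Y$. Then $\VV$ consists of lines, and $Y\not\subset\Locus(\VV)$. Let $Y'$ be a component of $\Locus(\VV;Y)$. If $r\ge2$, then $Y'$ is tight and $N(Y')=N(Y)+\spn\gamma$. If $r=1$, then $Y'=\Locus(\VV)$ is a divisor.
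\end{lem}

\begin{proof}
We have $\dim Y'\le\dim Y+\iota-1$, by \eqref{bound} if $r\ge2$ and by $(*)$ if $r=1$. Compare this with both parts of Lemma \ref{locus}.
\end{proof}

In this situation we write $Y\xrightarrow{\gamma}Y'$ and speak of a \emph{step}. By Proposition \ref{sub}, every tight subvariety admits a step.

\begin{lem}\label{smooth}
Let $Y\xrightarrow{a}Y_1\xrightarrow{b}Y_2$ be steps. Then $s^{-1}(Y)\subset M_{a+b}$ has a component $M$ of dimension $\dim Y_2+1$, with irreducible general member, which contains a divisor $\Delta\subset\Delta_a$ such that $t(\Delta)=Y_2$. Either $t$ is generically finite on $M$, or all curves parametrized by $M$ lie in $Y_2$.
\end{lem}

\begin{proof}
By Lemma \ref{step}, $t(s^{-1}(Y)\cap\Delta_a)$ has dimension $\dim Y_2=\dim Y+2\iota-2$. Let $\Delta$ be a component of $s^{-1}(Y)\cap\Delta_a$ mapping onto $Y_2$. For dimension reasons, a general point of $Y_2$ lies on no line of class $a$ or $b$ meeting $Y$. So a general member of $\Delta$ has just two components, and its node is outside $Y$. Two applications of Lemma \ref{locus}(1) show that $t$ is generically finite on $\Delta$.

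A component $M\supset\Delta$ of $s^{-1}(Y)$ has dimension at least $\dim Y+2\iota-1$. Thus $M\not\subset\Delta_a$, its general member is irreducible, and $\Delta$ is a divisor in it. Since the second mark moves freely, $t(M)$ is the union of the curves parametrized by $M$. The last assertion follows.
\end{proof}

\begin{dfn}
A \emph{final pair} $(\gamma,e)$ over $Y$ consists of two steps $Y\xrightarrow{\gamma}Y_1\xrightarrow{e}E$, where $Y$ is tight of corank two. Then $E$ is a divisor, and $N_1(X)=W\oplus\Pi$ with $W=N(Y)$ and $\Pi=\spn{\gamma,e}$. For an ample divisor $A$, let $H_A$ be the class which agrees with $A$ on $W$ and vanishes on $\Pi$. By Lemma \ref{locus}(1), $H_A$ is nef on $E$.

A family of lines of class $\sigma$ is \emph{narrow} if its locus $S$ is tight of corank one. Then $\codim S=\iota\ge2$. By Lemma \ref{locus}(2), each point of $S$ lies in a tight subvariety $G$ with $N(G)=\spn\sigma$.
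\end{dfn}

\begin{lem}\label{nef}
Let $(\gamma,e)$ be a final pair. A family of lines with class $\sigma$ and locus $S$ such that $H_A\cdot\sigma<0$ is narrow, and satisfies $S\cap E=\emptyset$ and $N(S)=E^\perp$.

If $\sigma,\sigma'\notin\Pi$ are classes of lines with $\sigma+\sigma'\in\Pi$, then one of them is negative on some $H_A$.
\end{lem}

\begin{proof}
Each point of $S$ lies in a subvariety $G$ with $N(G)=\spn\sigma$ and $\dim G\ge\iota-1+\codim S\ge2$. If the point were in $E$, then $G\cap E$ would contain a curve negative on $H_A$. So $S\cap E=\emptyset$ and $N(S)\subset E^\perp$. Now \eqref{bound} gives $\codim S\ge\iota$ when applied to $S$, and $\codim S\le\iota$ when applied to $G$. For the last assertion, choose $A$ with $H_A\cdot\sigma\ne0$.
\end{proof}

\begin{lem}\label{narrow}
Let $S$ be the locus of a narrow family of class $\sigma$. Let $E$ be a divisor which meets $S$ and is the locus of a family of lines of class $e\ne\sigma$.
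\begin{enumerate}
\item $E\cdot\sigma>0$.
\item If $e\notin N(S)$, then $E\cdot g=0$ for every conic class $g\in N(S)\setminus\spn\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a tight $G$ with $N(G)=\spn\sigma$ through a point of $S\cap E$. By Lemma \ref{step}, $G\not\subset E$. This gives (1).

For (2), suppose $E\cdot g>0$. A cone of class $g$ is a tight subvariety $Y$ with $g\in N(Y)$ and $N(Y)\cap\spn{\sigma,e}=0$. Choose $Y$ of largest dimension with these properties. Then $E$ meets $Y$. Since $S\xrightarrow{e}E$ is a step, every point of $E$ is joined to $S$ by a line of class $e$. So there are steps $Y\xrightarrow{e}Y_1\xrightarrow{\sigma}Y_2\subset S$, and $Y_2$ is tight because $S$ is not a divisor.

Take $M$ as in Lemma \ref{smooth}. Lines of class $e$ do not lie in $S$, so $t$ is generically finite on $M$. By \eqref{bound}, $N(t(M))\not\subset N(Y_2)$. Lemma \ref{break} gives a line meeting $Y$ whose class is outside $N(Y_2)=N(Y)+\spn{\sigma,e}$. The resulting step contradicts the choice of $Y$.
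\end{proof}

\begin{lem}\label{conic}
Let $(\gamma,e)$ be a final pair over $Y$, and $M$ as in Lemma \ref{smooth}. Then $t\colon M\to X$ is generically finite and surjective. In particular $f=\gamma+e$ is a conic class.
\end{lem}

\begin{proof}
Otherwise all curves of $M$ lie in $E$. Then $E$ meets $Y$, so there is a step $Y\xrightarrow{e}Y'\subset E$. Through a general point of $\Delta$ there passes a curve $C\subset M$ which $t$ contracts to a general point $z\in E$. It lies in no $\Delta_\alpha$, since $t$ is generically finite on $\Delta$.

Suppose that $C$ meets $\Delta_\alpha$. Then $\alpha$ and $e'=f-\alpha$ are classes of lines in $E$, so they belong to $\Pi$ by Lemma \ref{nef}. The line of class $e'$ passes through $z$, so the locus of its family is $E\supset Y'$. By Lemma \ref{step}, $e'\in N(Y')\cap\Pi=\spn e$. Hence $\alpha=\gamma$. Let $L\not\equiv0$ vanish on $W+\spn f$. Then \eqref{LP} gives $0=(L\cdot\gamma)(\Delta_\gamma\cdot C)$, but both factors are non-zero.
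\end{proof}

With this $L$, we push \eqref{LP} forward from $M$ to $X$. Every $\Delta_\alpha$ with $L\cdot\alpha\ne0$ which meets $M$ gives a final pair $(\alpha,f-\alpha)$. Thus
\begin{equation}\label{rel}
L\equiv\sum c_iE_i\qquad(c_i\in\mathbb Q),
\end{equation}
where the $E_i$ are the divisors of the final pairs over $Y$ with sum $f$. We call $(\gamma,e)$ \emph{simple} if all these pairs span the same plane $\Pi$.

\begin{prop}\label{simple}
There is a simple final pair over a subvariety obtained from a cone by a (possibly empty) sequence of steps.
\end{prop}

\begin{proof}
Suppose not. Starting from any cone, we reach some $Y$ with final pairs $(\alpha_1,e_1)$ and $(\alpha_2,e_2)$ which have the same sum $f$ and span different planes. Let $E_i$ be their divisors, and $S_i$ the locus of the family of class $\alpha_i$. The family of class $e_2$ is not narrow. By Lemma \ref{nef}, the family of class $\alpha_2$ is narrow and $N(S_2)=E_1^\perp$. Since $S_2$ contains the result of the step $\alpha_2$, this hyperplane is $N(Y)+\spn{\alpha_2}$. The same holds with the indices exchanged, and $E_1\cdot\alpha_1>0$ by Lemma \ref{narrow}(1). Hence
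$$N(S_1)=E_2^\perp,\quad N(S_2)=E_1^\perp,\quad E_1^\perp\cap E_2^\perp=N(Y),\quad E_1\cdot f>0,\quad E_2\cdot f>0.$$

Now start from a cone of class $f$. We obtain $Y'$ with $f\in N(Y')$, and pairs $(\alpha_3,e_3)$, $(\alpha_4,e_4)$ over $Y'$ with the analogous properties. For $j=3,4$ we have $f\in N(S_j)\setminus\spn{\alpha_j}$. So $E_1$ meets $S_j$, and Lemma \ref{narrow}(2) gives $e_1\in N(S_j)$. Therefore $e_1$ and $\alpha_1=f-e_1$ belong to $N(Y')$. In particular $E_3\cdot\alpha_1=0$ and $e_3\ne\alpha_1$. By Lemma \ref{narrow}(1), $E_3$ is disjoint from $S_1$. Thus $E_3^\perp=N(S_1)=E_2^\perp$, which contradicts $E_3\cdot f=0<E_2\cdot f$.
\end{proof}

We fix such a simple pair $Y\xrightarrow{\gamma}Y_1\xrightarrow{e}E$, together with $W$, $\Pi$, $f$, $L$ and $M$. Let $Y_0$ be the initial cone and $v\in W$ its class.

\begin{prop}[{Theorem \ref{main}(2)}]\label{three}
We have $\rho=3$, and $H_A$ is nef on $X$.
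\end{prop}

\begin{proof}
Suppose that $f=\sigma+\sigma'$ with classes of lines $\sigma,\sigma'\notin\Pi$, ordered so that $H_A\cdot\sigma<0$ for some $A$. Let $S$ be the locus of a family of class $\sigma$. Since the pair is simple, Lemma \ref{nef} applies to every $E_i$ in \eqref{rel}. Hence $N(S)=L^\perp=W+\spn f$. Take a step $S\xrightarrow{e'}E'$. The classes $v$ and $f$ are non-negative on $H_A$, so they are not proportional to $\sigma$. Lemma \ref{narrow} gives
\begin{equation}\label{neg}
E'\cdot v=E'\cdot f=0,\qquad E'\cdot\sigma>0>E'\cdot\sigma'.
\end{equation}

Assume that $\rho\ge4$. Take a curve of class $f$ through the vertex of $Y_0$, and a general point $z$ on it. Then $z\notin Y_0$, and $z$ lies on no line. Let $M_0$ be a component of $s^{-1}(Y_0)\subset M_f$ containing this two-pointed curve. The fiber of $t$ over $z$ meets no $\Delta_\alpha$. By \eqref{LP}, a curve in this fiber is mapped by $s$ to a class in $\spn f\cap\spn v=0$, which bend-and-break forbids. So $t$ is generically finite on $M_0$, and $\dim t(M_0)\ge4\iota-2$. By \eqref{bound}, $N(t(M_0))\not\subset\spn v+\Pi$.

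Lemma \ref{break} now gives steps $Y_0\xrightarrow{\alpha}Y'\xrightarrow{f-\alpha}Y''$ with $\alpha\notin\spn v+\Pi$. Both $Y'$ and $Y''$ are tight. Apply the first paragraph to $\{\sigma,\sigma'\}=\{\alpha,f-\alpha\}$. One of $Y'$, $Y''$ is covered by lines of class $\sigma'$, so it lies in $E'$ by \eqref{neg}. But $N(Y')\subset N(Y'')=\spn{v,f,\sigma}\subset N(S)$, and $e'\notin N(S)$. This contradicts Lemma \ref{step}.

Thus $\rho=3$. In the first paragraph we would now have $\sigma\in N(S)=\spn{v,f}$, contrary to \eqref{neg}. So every $\Delta_\alpha$ meeting $M$ has $\alpha\in\Pi$. By \eqref{LP}, $t^*H_A\equiv s^*H_A$ on $M$, and this class is nef.
\end{proof}

Now $n=2k$ and $Y=Y_0$. Let $\pi\colon X\to Z$ be the contraction defined by $H_A$. Then $\rho_Z=1$. Moreover $\pi$ is finite on $Y$, and $t^*H_A\equiv s^*H_A$ shows that $\dim Z=k$. A general fiber of $\pi$ has dimension $k$, so it is a cone of class $f$. Consequently $f$ is the only conic class in $\Pi$, and a divisor covered by lines of class $\gamma$ or $e$ vanishes on $f$. Since $L$ does not vanish on $\Pi$, \eqref{rel} allows us to choose the pair so that $E$ does not vanish on $\Pi$.

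\begin{prop}\label{bundle}
We have $\pi=p\circ\varphi$, where $p\colon P\to Z$ is a $\PP^k$-bundle over a smooth base and $\varphi\colon X\to P$ is the blow-up of a smooth subvariety $B$ of codimension $\iota+1$, with exceptional divisor $E$.
\end{prop}

\begin{proof}
Let $D$ agree with $A$ on $N(Y_1)$ and vanish on $e$. It is nef on $E$. If $e$ is not extremal, then one of the two rays $R$ of $NE(X)\cap\Pi$ has $D\cdot R<0$. Rational curves of least degree in $R$ form an unsplit family. By $(*)$ and the argument of Lemma \ref{nef}, its locus misses $E$. Then $E$ vanishes on $R$ and on $f$, hence on $\Pi$, a contradiction.

So $e$ spans an extremal ray of length $\iota$. Its contraction $\varphi$ is finite on a general fiber of $\pi$, hence divisorial with exceptional divisor $E$. Each component of a non-trivial fiber is covered by lines meeting $Y_1$, and meets $Y_1$ in a finite set. So its dimension is at most $\codim Y_1=\iota$, and Lemma \ref{locus}(2) gives equality. By Theorem \ref{known}(2), $\varphi$ is a blow-up as stated. In particular $E\cdot e=-1$ and $-\varphi^*K_P=-K_X+\iota E$.

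\begin{claim}\label{c1}
Suppose that there is a step $Y'\xrightarrow{a}Y''$, with $Y'$ of corank two, such that $N(Y'')=E^\perp$. Then $\pi(E)$ is a divisor, and so is the locus $E_\gamma$ of the family used in $Y\xrightarrow{\gamma}Y_1$.
\end{claim}

Indeed, $Y''\not\subset E$ by Lemma \ref{step}, so $Y''\cap E=\emptyset$. Hence a step $Y''\xrightarrow{e'}E'$ has $E\cdot e'>0$. By Lemma \ref{conic}, $g=a+e'$ is a conic class. As $E\cdot g>0$, we have $g\notin\Pi$. A cone of class $g$ is finite over $Z$ and meets $E$, so $\pi(E)$ is a divisor. Every point of $E$ is joined to $Y_1$ by a line of class $e$. Thus $(e,\gamma)$ is a final pair over this cone, with divisor $E_\gamma$.

\begin{claim}\label{c2}
No rational curve of degree less than $2\iota$ and class $a\in\spn f$ meets $Y$.
\end{claim}

Otherwise there is a step $Y\xrightarrow{a}Y''$ with $N(Y'')=\spn{v,f}$. Since $a+e$ is not a conic class, Lemma \ref{conic} shows that $E$ misses $Y''$. So Claim \ref{c1} applies. The divisor $E_\gamma$ meets $Y$ without containing it, so $E_\gamma\cdot v>0$ and $E_\gamma$ meets $Y''$. Then $a+\gamma$ is a conic class in $\Pi$ other than $f$, which is absurd.

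\medskip
The class of a line in $\Pi$ is determined by its intersection with $E$, which is an integer $\ge-1$. By Claim \ref{c2}, a member of $M$ with reducible image therefore consists of lines of classes $\gamma$ and $e$. So every member of $M$ has irreducible image in $P$. It follows that each component $\Phi$ of a fiber of $p$ meets $\varphi(Y)$. The intersection is finite, so $\dim\Phi=k$. By \eqref{bound}, $\Phi\not\subset B$. Let $\widetilde\Phi$ be its strict transform.

Suppose that $\Phi$ is covered by rational curves of $(-K_P)$-degree less than $2\iota$. Their strict transforms vanish on $E$. So $\widetilde\Phi$ lies in the locus of a family of degree less than $2\iota$ with class in $\spn f$, and $\widetilde\Phi\cap Y=\emptyset$ by Claim \ref{c2}. A member of $M$ ending at a general point $z\in\widetilde\Phi$ must then be a line of class $e$ followed by a line of class $\gamma$. Thus $z$ lies on the divisor $E'$ of a final pair $(e,\gamma)$. Lemma \ref{locus}(2) gives a subvariety $G\ni z$ with $N(G)=\spn f$ and $\dim G\ge\iota$. As $E'\cdot f=0$, we have $G\subset E'$. The same lemma, applied to the lines covering $E'$, gives a subvariety of dimension at least $2\iota$ through $z$ in a fiber of $\pi$. Since $z\notin E$, this contradicts the equidimensionality of $p$.

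So all rational curves in $\Phi$ through a general point have $(-K_P)$-degree at least $2\iota$. An equidimensional morphism onto a normal variety is universally open. Hence any two points of $\Phi$ are joined by a limit of curves of class $f$ in general fibers. This limit has degree $2\iota$, so it is irreducible if the points are general. By Theorem \ref{known}(1), the normalization of $\Phi$ is $\PP^k$, with lines of degree $2\iota$. Thus $p$ has length $k+1$, and Theorem \ref{known}(3) applies.
\end{proof}

\begin{prop}[{Theorem \ref{main}(3)}]\label{class}
Either $X\cong X_\iota$, or $X$ is the blow-up of $\PP^k\times\PP^k$ along a smooth subvariety of codimension $\iota+1$ whose projections are non-surjective and have reduced linear fibers.
\end{prop}

\begin{proof}
The strict transform $\widetilde C$ of a rational curve $C\not\subset B$ in $P$ satisfies
\begin{equation}\label{strict}
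-K_P\cdot C\ge\iota\,(1+E\cdot\widetilde C).
\end{equation}
So a projective line in a fiber of $p$ which meets $B$ in length at least two lies in $B$. Hence the fibers $B_w$ of $B$ over $\Sigma=p(B)$ are reduced linear spaces. As $\Sigma\ne Z$, they have dimension at least $\iota-1$. If $P=\PP^k\times\PP^k$, the same argument and $(*)$ give the assertions on both projections.

Let $C\not\subset\Sigma$ be a rational curve in $Z$ with $d=-K_Z\cdot C\le2\iota$. Over its normalization, write $P=\PP(\bigoplus_{j=0}^k\OO(-b_j))$ with $\min b_j=0$. Put $b=\sum b_j$, and let $c\ge2\iota-b$ be the number of zeros among the $b_j$. The \emph{minimal sections}, given by $\OO\subset\OO^c$, have degree $d-b$. By \eqref{strict}, $b\le\iota$.

If $\codim\Sigma\ge2$, take for $C$ a general member of a dominating family of least degree on $Z$. It has $d\le k+1$ and misses $\Sigma$. If $d-b<2\iota$, a minimal section gives a step from a fiber of $\pi$ as in Claim \ref{c1}, which is impossible. So $(d,b)=(2\iota,0)$.

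If $\Sigma$ is a divisor, it meets every $C$. When some minimal section meets $B$, \eqref{strict} gives $(d,b)=(2\iota,0)$. When none does, we have $c\le\iota$, and so $(d,b,c)=(2\iota,\iota,\iota)$.

In either case $Z\cong\PP^k$ by Theorem \ref{known}(1). Thus $P=\PP(\UU)$ for a vector bundle $\UU$. On the lines of $\PP^k$ not contained in $\Sigma$, we have $0\le b\le\iota$ and $b\equiv-\deg\UU\pmod{2\iota}$. So $b$ is constant, equal to $0$ or $\iota$. Recall that a bundle which is trivial on all lines through one point is trivial (\cite[I.3.2.1]{OSS}).

\smallskip\noindent\textbf{Case 1.} $b=0$. Then $P=\PP^k\times\PP^k$.

\smallskip
If $b=\iota$, then $\Sigma$ is a hypersurface, say of degree $m$. After a twist, $\UU$ restricts to $\OO^\iota\oplus\OO(-1)^\iota$ on each line not in $\Sigma$, and the minimal sections miss $B$. In particular $\dim B_w=\iota-1$ for all $w\in\Sigma$.

\smallskip\noindent\textbf{Case 2.} $b=\iota$ and $m=1$. Then $B=\PP(\UU_0)$ for a subbundle $\UU_0\subset\UU|_\Sigma$ of rank $\iota$. By elementary transformation, $X$ is a blow-up of the same kind of $\PP(\UU')$, where $\UU'=\ker(\UU\to\UU|_\Sigma/\UU_0)$. Since $\deg\UU'=\deg\UU-\iota$, this bundle falls under Case 1.

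\smallskip\noindent\textbf{Case 3.} $b=\iota$ and $m\ge2$. A general plane $\Lambda\subset\PP^k$ contains no line of $\Sigma$. The summands $\OO^\iota\subset\UU|_\ell$ form a subbundle on the variety of flags $w\in\ell\subset\Lambda$. For each $w$ it defines a map from the pencil of lines through $w$ to $\mathrm{Gr}(\iota,\UU_w)$, of degree independent of $w$. For $w\in\Sigma$ the image lies in the affine space of complements to $B_w$. So all these maps are constant, and the subbundle descends to $\Lambda$. Restriction to lines shows that it is $\OO^\iota$, with quotient $\OO(-1)^\iota$. This extension splits, and Horrocks' theorem (\cite[I.2.3.2]{OSS}) gives $\UU=\OO^\iota\oplus\OO(-1)^\iota$.

Now $B$ misses $\PP(\OO^\iota)$, whose complement is the total space of $\OO(1,1)^\iota$ over $\PP(\OO(-1)^\iota)=\PP^{\iota-1}\times\PP^k$. Each $B_w$ projects isomorphically onto $\PP^{\iota-1}$. So $B$ is the graph of a section over $\PP^{\iota-1}\times\Sigma$, and $\Sigma$ is smooth. As $H^1(\OO(1,1-m))=0$, the section comes from a homomorphism $\OO(-1)^\iota\to\OO^\iota$. An automorphism of $\UU$ therefore moves $B$ to $\PP^{\iota-1}\times\Sigma$. A line in $\{\pt\}\times\PP^k$ has $(-K_P)$-degree $3\iota$, so \eqref{strict} gives $m=2$. Thus $X\cong X_\iota$.
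\end{proof}

\begin{cor}[{Theorem \ref{six}, necessity}]
A Fano $6$-fold with $\iota\ge2$ and $\rho\ge3$ which satisfies $(*)$ is one of the four manifolds in Theorem \ref{six}.
\end{cor}

\begin{proof}
The inequality $(\rho+1)(\iota-1)\le4$ gives $\rho=3$ and $\iota=2$, so Assumption \ref{Ass} holds. It remains to determine the threefold $B\subset\PP^3\times\PP^3$ of Proposition \ref{class}. Its images $B_1,B_2$ in the factors are curves or surfaces.

If $B_1$ is a curve, the fibers over it are planes contained in $B_2$. Then $B_2$ is a plane and $B=B_1\times B_2$. So $B_1$, being a fiber, is a line. If $B_1$ and $B_2$ are planes, then $B$ is a smooth divisor of bidegree $(1,1)$ in their product.

Suppose finally that both are surfaces and $B_1$ is not a plane. All fibers of $B\to B_2$ are then lines, so this map is a $\PP^1$-bundle and $B_2$ is smooth. Being covered by lines, $B_2$ is a plane or a quadric. It maps non-constantly to the one-dimensional variety of lines in $B_1$, so it is a quadric. By symmetry $B_1$ is also a smooth quadric. Hence $B$ is a smooth divisor of multidegree $(0,1,0,1)$ in $B_1\times B_2=(\PP^1)^4$, which is case (3).
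\end{proof}

\section{Examples}

The first two examples complete the proofs of Theorems \ref{main} and \ref{six}. We keep $k=2\iota-1$ and use the following observation. Let $X$ satisfy $(*)$, $n=2k$ and $\rho=3$. Suppose that it contains two $k$-dimensional subvarieties whose spaces $N(\cdot)$ are one-dimensional and distinct. Then $X$ has no unsplit dominating family, because Lemma \ref{locus}(1), applied to one of the two subvarieties, would give $\rho\le2$.

\begin{ex}\label{ex1}
Let $B\subset\PP^k\times\PP^k$ be a smooth subvariety of codimension $\iota+1$ which is cut out as a scheme by forms of bidegree $(1,1)$ and dominates neither factor. For instance, take a product of linear spaces of codimensions $\iota$ and $1$. Let $X$ be the blow-up, with exceptional divisor $E$ and hyperplane classes $H_1,H_2$. Then $H_3=H_1+H_2-E$ is nef, and $-K_X=\iota(H_1+H_2+H_3)$ is ample.

On a curve of degree less than $2\iota$, the vector $(H_1,H_2,H_3)$ is a unit vector. Such a curve lies in $E$, or comes from a line meeting $B$ in a fiber of a projection. So $i_X=\iota$ and $(*)$ holds. The observation applies to general fibers of the two projections.

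The three centers in Theorem \ref{six} are of this kind. The third is the locus of pairs of non-zero $2\times2$ matrices such that each row of the first is proportional to each row of the second. The three unit vectors span the extremal rays of $X$. For the second and third centers both projections of $B$ are surfaces, so all three rays are divisorial.
\end{ex}

\begin{ex}\label{ex2}
On $X_\iota$, let $\xi$ and $h$ be the pull-backs of the relative $\OO(1)$ and of the hyperplane class of the base. Then $-K=\iota(2\xi+h-E)$. The base locus of $|\xi-E|$ lies in the strict transform $\PP^{\iota-1}\times\PP^k$ of $\PP(\OO(-1)^\iota)$, where $\xi-E=\OO(1,-1)$ and $\xi+h=\OO(1,2)$. So $2(\xi-E)+(\xi+h)$ is nef, and it is relatively ample for the blow-up. Adding $\xi+h$, the pull-back of an ample class, we see that $-K$ is ample. The pseudo-index is $\iota$.

A curve of degree $\iota$ through a general point would have $(\xi-E)+\xi+h=1$, with non-negative terms and $\xi+h>0$. It would lie in $\PP(\OO^\iota)$ or over $Q$, which is absurd. So $(*)$ holds. The observation applies to a general fiber and to $\{\pt\}\times\PP^k\subset\PP(\OO^\iota)$.
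\end{ex}

\begin{ex}\label{ex3}
For $\rho\ge3$, let $P_1=\PP(\OO^k\oplus\OO(-1,\dots,-1))$ over $(\PP^\iota)^{\rho-3}$, with tautological class $\xi$ and hyperplane classes $h_j$ from the base. Let $X$ be the blow-up of $P_1\times\PP^k$ along the product of $\PP(\OO^{k-1}\oplus\OO(-1,\dots,-1))$ and a linear space of codimension $\iota$. It is toric of dimension $(\rho+1)\iota-2$. If $H$ is the hyperplane class of $\PP^k$, then
$$-K_X=\iota\Bigl(\xi+H+(\xi+H-E)+\sum h_j\Bigr).$$
The $\rho$ summands are nef, and the dual basis consists of classes of rational curves. So $X$ is Fano with $i_X=\iota$, and these classes span its extremal rays. Each is negative on one of the effective divisors $H-E$, $\xi-E$, $E$, $\xi-\sum h_j$. On a projective toric manifold, an unsplit dominating family spans an extremal ray (\cite{BCD}). Hence $X$ has no such family.
\end{ex}

\begin{ex}\label{ex4}
View a point of $\mathrm{Gr}(2,\mathbb C^3\otimes\mathbb C^2)$ as a $2\times2$ matrix of linear forms in $x,y,z$, up to row operations. The determinant maps it to the space $\PP^5$ of conics, by a system of Pl\"ucker hyperplanes. The base scheme is $B=\PP^2\times\PP^1$, embedded by $\OO(1,2)$. At each point of $B$ the differential has rank five, and the members of the system singular somewhere on $B$ form a Veronese surface. So two general members cut out a smooth $6$-fold containing $B$.

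Let $X$ be its blow-up along $B$, $\ell$ the Pl\"ucker class, and $h=\ell-E$. Then $\rho_X=2$, the class $-K_X=2(\ell+h)$ is ample, and $h$ defines an elementary contraction $X\to\PP^3$. A curve of degree two lies in $E$ or comes from a line meeting $B$. In the latter case it lies over a singular conic. So $i_X=2$ and $(*)$ holds.

Suppose that $\VV$ is unsplit and dominating. If $h\cdot\VV>0$, then Lemma \ref{locus}, applied to a general fiber, shows that $\VV$ has degree four. So $\ell\cdot\VV=h\cdot\VV=1$ and $E\cdot\VV=0$. The members through a point of $E$ then sweep out a subvariety of $E$ of dimension at least three which is finite over $B$. But the lines of $B$ through a point fill only a plane.

If $h\cdot\VV=0$, any two points of a limit of general fibers are joined by an irreducible curve, so such a limit is irreducible. The fiber over a general singular conic $xy$ is such a limit, by flatness in codimension one. It contains the two distinct three-dimensional $\mathrm{PGL}_2$-orbits of $\left(\begin{smallmatrix}x&z\\0&y\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}y&z\\0&x\end{smallmatrix}\right)$, a contradiction. Thus the first bound of Theorem \ref{Suzuki} is attained.
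\end{ex}

\end{document}
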